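# Orbifold Euler Characteristic of Symmetric Products by Counting Finite Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Tamanoi's product formulas for the higher order and the $p$-primary orbifold Euler characteristics of the symmetric products of a $G$-manifold $M$. The coefficients on both sides are polynomials in the Euler characteristics of the fixed point sets of $M$, so it suffices to treat finite $G$-sets. For these, the formulas express the decomposition of a finite set into orbits. The formula for equivariant Morava K-theory then follows from the Hopkins–Kuhn–Ravenel count for classifying spaces.

**AMS Classification.** 55N20, 55N91; 57S17, 20E22, 05A15

**Keywords.** Orbifold Euler characteristic, symmetric products, wreath products, $G$-sets, Morava K-theory

## 1 Introduction and summary of results

Throughout, a finite group $G$ acts on a manifold $M$. So that Euler characteristics are defined, we assume that the fixed point set $M^L$ of each subgroup $L\le G$ has finite dimensional rational homology. This holds for smooth actions on compact manifolds. Theorem A below uses no other property of the space $M$.

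### Generalized orbifold Euler characteristic

Let $K$ be $\mathbb Z^d$ or $\mathbb Z_p^d$, where $d\ge0$ and $\mathbb Z_p$ denotes the $p$-adic integers. Following [T1], put

$$
\chi_K(M;G)=\frac1{|G|}\sum_{\phi\in\operatorname{Hom}(K\times\mathbb Z,\,G)}\chi\bigl(M^{\langle\phi\rangle}\bigr),\tag{1-1}
$$

where $\langle\phi\rangle$ is the image of $\phi$. The sum is finite, because every homomorphism $K\to G$ factors through the finite group $K/|G|K$. We write $\chi^{(d)}$ when $K=\mathbb Z^d$, and $\chi^{(d)}_p$ when $K=\mathbb Z_p^d$. Thus $\chi^{(1)}$ is the orbifold Euler characteristic of string theory [DHVW].

### Symmetric products

The wreath product $G_n=G\wr\mathfrak S_n$ acts on $M^n$. Let $j_r(K)$ count the subgroups of index $r$ in $K$. The following two theorems are the main results of Tamanoi's paper [T1].

**Theorem A.** *For every $d\ge0$,*

$$
\sum_{n\ge0}q^n\chi^{(d)}(M^n;G_n)=\prod_{r\ge1}(1-q^r)^{-j_r(\mathbb Z^d)\,\chi^{(d)}(M;G)},\tag{1-2}
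$$

*and $j_r(\mathbb Z^d)=\sum_{r_1\cdots r_d=r}r_2r_3^2\cdots r_d^{d-1}$.*

The case $d=0$ is due to Macdonald [M], and the case $d=1$ to Hirzebruch–Höfer [HH] for trivial $G$ and to Wang [W] in general. Bryan and Fulman [BF] treated all $d$ for trivial $G$.

Let $K(d)$ be Morava K-theory at the prime $p$, with $K(0)$ rational cohomology, and put $K(d)^*_G(M)=K(d)^*(EG\times_GM)$. Its Euler characteristic is its even rank minus its odd rank over $K(d)^*$.

**Theorem B.** *Suppose that $M$ has the $G$-homotopy type of a finite $G$-CW complex, as every compact smooth $G$-manifold does. For every $d\ge0$,*

$$
\chi\bigl(K(d)^*_G(M)\bigr)=\chi^{(d)}_p(M;G),\tag{1-3}
$$

$$
\sum_{n\ge0}q^n\chi\bigl(K(d)^*_{G_n}(M^n)\bigr)=\prod_{r\ge0}(1-q^{p^r})^{-j_{p^r}(\mathbb Z_p^d)\,\chi(K(d)^*_G(M))}.\tag{1-4}
$$

*Here $j_{p^r}(\mathbb Z_p^d)=j_{p^r}(\mathbb Z^d)$, and $j_\ell(\mathbb Z_p^d)=0$ unless $\ell$ is a power of $p$.*

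We obtain both product formulas from a single identity, which we prove for the two kinds of $K$ at once:

$$
\sum_{n\ge0}q^n\chi_K(M^n;G_n)=\prod_{r\ge1}(1-q^r)^{-j_r(K)\,\chi_K(M;G)}.\tag{1-5}
$$

### Relation to earlier work

The proofs of (1-5) known to us follow three routes.

1. In [T1], one starts from Macdonald's formula and inducts on $d$, using the conjugacy classes of $G_n$ and the structure of their centralizers. This is done separately for $\mathbb Z^d$ and for $\mathbb Z_p^d$. The induction is extended to compact Lie groups in [FS] and [GLM].
2. In [T2], homomorphisms into $G_n$ are regarded as equivariant principal $G$-bundles over finite sets. An infinite product formula, valid also for nonabelian $K$, is derived from a structure theorem for their centralizers and for the automorphism groups of the bundles.
3. One may enumerate the homomorphisms $K\times\mathbb Z\to G_n$ themselves by an exponential formula, as in [T2] and [O], and in [Mu] for a point. The exponential is then converted to a product by comparing $j_r(K\times\mathbb Z)$ with $j_r(K)$. For trivial $G$ see also [Wh].

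Our simplification is to replace $M$ by a finite set before doing any group theory. The left side of (1-5) then counts isomorphism classes, each with weight one, and the right side lists their possible orbit decompositions. No centralizer or automorphism group of a bundle has to be determined, and the homomorphisms are never enumerated. The proof of (1-5) needs no induction on $d$, no exponential formula, and no appeal to Macdonald's formula, which comes out as the case $d=0$.

The ingredients have precedents. The labeled sets of section 2 are the bundles of [T2] together with a map to a finite $G$-set. When $M$ is a point, the count is observed in [T1] for trivial $G$, and the corresponding bijection for $K=\mathbb Z_p^d$ and any $G$ is in Barthel–Stapleton [BS, section 3]. The passage from finite $G$-sets to spaces is a Burnside ring technique, which goes back to Dress [Dr] and tom Dieck [tD]. The identity (1-3) is in substance a theorem of Hopkins, Kuhn and Ravenel [HKR]. We deduce it from their result for a point.

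Section 2 proves (1-5) for finite $G$-sets. Section 3 extends it to all $M$, which gives Theorem A. Section 4 treats Morava K-theory.

## 2 Wreath products and finite $G$-sets

### Subgroups of finite index

We first record the standard facts about $K$.

**Lemma 2-1.** *Every subgroup of finite index in $K$ is isomorphic to $K$, and $j_r(K)$ has the values stated in Theorems A and B.*

**Proof.** Write $K=R^d$, with $R=\mathbb Z$ or $\mathbb Z_p$. A subgroup $H$ of index $r$ contains $rK$. Since $R=\mathbb Z+rR$, it is an $R$-submodule, and hence it is free of rank $d$. If $R=\mathbb Z_p$, then $K/rK$ is a $p$-group, so $r$ is a power of $p$. In that case we consider only such $r$ below.

For $d\ge1$, an index $r$ subgroup $H\le R^{d-1}\times R$ is specified by three data:

- its image $r_1R$ in $R$, where $r_1$ is a positive divisor of $r$;
- the subgroup $H'=H\cap R^{d-1}$, of index $m=r/r_1$ in $R^{d-1}$;
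- the coset $v+H'$ for which $H=H'+R\,(v,r_1)$.

All choices occur, so $j_r(R^d)=\sum_{r_1m=r}m\,j_m(R^{d-1})$. The trivial group has $j_1=1$ and $j_r=0$ for $r>1$, and iterating the recursion gives the stated sum. $\square$

### The wreath product as an automorphism group

Let $P_n=G\times\{1,\dots,n\}$, the free left $G$-set with $n$ orbits. We identify

$$
G_n=\operatorname{Aut}_G(P_n),\qquad M^n=\operatorname{Map}_G(P_n,M).\tag{2-1}
$$

Here $((g_1,\dots,g_n),s)$ is the automorphism $(h,i)\mapsto(hg_{s(i)}^{-1},s(i))$, and a $G$-map $f$ is the point with coordinates $x_i=f(1,i)$. The action $\alpha\cdot f=f\circ\alpha^{-1}$ is then the usual one, $(x_i)_i\mapsto(g_ix_{s^{-1}(i)})_i$.

### Counting orbits

For a finite $G$-set $X$, let

$$
S_K(X;G)=\{(\rho,x)\mid \rho\in\operatorname{Hom}(K,G),\ x\in X^{\langle\rho\rangle}\},\qquad g(\rho,x)=(g\rho g^{-1},gx).
$$

An element $g$ fixes $(\rho,x)$ exactly when $\rho$ and $g$ together define a homomorphism $K\times\mathbb Z\to G$ whose image fixes $x$. So (1-1) is the average number of fixed points of an element of $G$ on $S_K(X;G)$. By Burnside's lemma,

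$$
\chi_K(X;G)=|S_K(X;G)/G|.\tag{2-2}
$$

**Proposition 2-2.** *Formula (1-5) holds when $M$ is a finite $G$-set $X$.*

**Proof.** Let $K$ act trivially on $X$. By a *labeled set* we mean a finite $(K\times G)$-set $P$ on which $G$ acts freely, together with a $(K\times G)$-map $f:P\to X$. Its *rank* is the number of $G$-orbits in $P$. Isomorphisms are equivariant bijections that preserve the labels $f$.

By (2-1), an element of $S_K(X^n;G_n)$ is an action of $K$ on $P_n$ commuting with $G$, together with a $K$-invariant $G$-map $P_n\to X$. In other words, it makes $P_n$ a labeled set. Two such elements lie in the same $G_n$-orbit exactly when the labeled sets are isomorphic. Every free $G$-set with $n$ orbits is isomorphic to $P_n$. Hence, by (2-2), $\chi_K(X^n;G_n)$ is the number of isomorphism classes of labeled sets of rank $n$.

A labeled set is the disjoint union of its $(K\times G)$-orbits, so its isomorphism class is a finite multiset of isomorphism classes of transitive labeled sets. If there are $c_r$ transitive classes of rank $r$, then

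$$
\sum_{n\ge0}q^n\chi_K(X^n;G_n)=\prod_{r\ge1}(1-q^r)^{-c_r}.\tag{2-3}
$$

It remains to find $c_r$. A transitive labeled set with a base point is determined by the stabilizer $\Gamma\le K\times G$ of that point and by its label $x\in X^\Gamma$. Indeed, it is $(K\times G)/\Gamma$ with the labels $\gamma\Gamma\mapsto\gamma x$. Moving the base point by $\gamma$ changes $(\Gamma,x)$ to $(\gamma\Gamma\gamma^{-1},\gamma x)$.

The normal subgroup $G$ acts freely on $(K\times G)/\Gamma$ if and only if $\Gamma\cap G$ is trivial. This says that $\Gamma$ is the graph of a homomorphism $\rho:H\to G$ for some $H\le K$, and the number of $G$-orbits is then $[K:H]$. Thus $c_r$ is the number of $(K\times G)$-orbits of triples $(H,\rho,x)$ with $[K:H]=r$ and $(\rho,x)\in S_H(X;G)$.

Since $K$ is central and acts trivially on $X$, the element $(k,g)$ sends $(H,\rho,x)$ to $(H,g\rho g^{-1},gx)$. Using $H\cong K$ and (2-2), we get

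$$
c_r=\sum_{[K:H]=r}|S_H(X;G)/G|=j_r(K)\,\chi_K(X;G).
$$

Substituting this in (2-3) gives (1-5). $\square$

## 3 Higher order orbifold Euler characteristic of symmetric products

Choose representatives $L_1,\dots,L_s$ of the conjugacy classes of subgroups of $G$, with $|L_1|\le\dots\le|L_s|$, and put

$$
m(M)=\bigl(\chi(M^{L_1}),\dots,\chi(M^{L_s})\bigr).
$$

**Proposition 3-1.** *Formula (1-5) holds for every $M$.*

**Proof.** Fix $n$. We claim that the coefficient of $q^n$ on each side of (1-5) is a polynomial in $m(M)$, with rational coefficients independent of $M$.

For a subgroup $\Phi\le G_n$, the quotient $P_n/\Phi$ is a finite $G$-set. Say it has $a_i$ orbits of type $G/L_i$. By (2-1),

$$
(M^n)^\Phi=\operatorname{Map}_G(P_n/\Phi,M)\cong\prod_i(M^{L_i})^{a_i}.
$$

So $\chi\bigl((M^n)^\Phi\bigr)$ is a monomial in $m(M)$, and (1-1) gives the claim for the left side. On the right side, the binomial series shows that the coefficient of $q^n$ is a polynomial in $\chi_K(M;G)$, which is a linear form in $m(M)$.

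Let $F$ be the difference of the two polynomials. For $t=(t_1,\dots,t_s)\in\mathbb Z_{\ge0}^s$, let $X_t$ be the finite $G$-set with $t_j$ orbits of type $G/L_j$. Then

$$
m(X_t)=Bt,\qquad B_{ij}=|(G/L_j)^{L_i}|.
$$

The matrix $B$, Burnside's table of marks, is invertible over $\mathbb Q$. Its diagonal entries are positive, and $B_{ij}=0$ for $i>j$ because no conjugate of $L_i$ then lies in $L_j$.

By Proposition 2-2, the polynomial $F(Bt)$ vanishes on all of $\mathbb Z_{\ge0}^s$. It is therefore the zero polynomial, and so is $F$. $\square$

**Proof of Theorem A.** Take $K=\mathbb Z^d$ in Proposition 3-1 and Lemma 2-1. $\square$

## 4 Euler characteristic of equivariant Morava K-theory

We quote one result about Morava K-theory. It concerns a single finite group and does not involve symmetric products.

**Theorem** (Ravenel [R]; Hopkins–Kuhn–Ravenel [HKR, Theorem B]). *For a finite group $L$, the module $K(d)^*(BL)$ has finite rank. Its Euler characteristic is the number of conjugacy classes of commuting $d$-tuples of elements of $p$-power order in $L$, that is, $|\operatorname{Hom}(\mathbb Z_p^d,L)/L|$.*

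For $d=0$ this says only that $BL$ is rationally acyclic.

**Proof of Theorem B.** Let $K=\mathbb Z_p^d$. Both sides of (1-3) are $G$-homotopy invariants that vanish on the empty set. It therefore suffices to compare their changes when a cell $G/L\times D^k$ is attached to a finite $G$-CW complex.

By the long exact sequence of the pair, the left side changes by $(-1)^k\chi\bigl(K(d)^*(BL)\bigr)$. The fixed point set of a subgroup $A\le G$ gains $|(G/L)^A|$ cells of dimension $k$, so by (1-1) the right side changes by $(-1)^k\chi_K(G/L;G)$. In (2-2) we may move $x$ to the identity coset, whose stabilizer is $L$. This gives

$$
\chi_K(G/L;G)=|\operatorname{Hom}(K,L)/L|.
$$

The two changes agree by the quoted theorem, and (1-3) follows.

The identity (1-3) also applies to $(M^n;G_n)$. Indeed, $M$ is $G$-homotopy equivalent to a finite simplicial $G$-complex, by equivariant simplicial approximation or, for compact smooth $M$, by the equivariant triangulation theorem [I]. If $Q$ is the poset of its simplices, then $M^n$ is $G_n$-homotopy equivalent to $|Q|^n\cong|Q^n|$, which is a finite $G_n$-CW complex.

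Now substitute (1-3) on both sides of (1-5) and use the values of $j_r(\mathbb Z_p^d)$ from Lemma 2-1. The result is (1-4). $\square$

## References

[BF] J Bryan, J Fulman, *Orbifold Euler characteristics and the number of commuting $m$-tuples in the symmetric groups*, Ann. Comb. 2 (1998) 1–6

[BS] T Barthel, N Stapleton, *The character of the total power operation*, Geom. Topol. 21 (2017) 385–440

[DHVW] L Dixon, J Harvey, C Vafa, E Witten, *Strings on orbifolds*, Nuclear Phys. B 261 (1985) 678–686

[Dr] A Dress, *Operations in representation rings*, Proc. Sympos. Pure Math. 21, Amer. Math. Soc. (1971) 39–45

[FS] C Farsi, C Seaton, *Generalized orbifold Euler characteristics for general orbifolds and wreath products*, Algebr. Geom. Topol. 11 (2011) 523–551

[GLM] S M Gusein-Zade, I Luengo, A Melle-Hernández, *Higher order orbifold Euler characteristics for compact Lie group actions*, arXiv:1405.1237

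[HH] F Hirzebruch, T Höfer, *On the Euler number of an orbifold*, Math. Ann. 286 (1990) 255–260

[HKR] M J Hopkins, N J Kuhn, D C Ravenel, *Generalized group characters and complex oriented cohomology theories*, J. Amer. Math. Soc. 13 (2000) 553–594

[I] S Illman, *Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group*, Math. Ann. 233 (1978) 199–220

[M] I G Macdonald, *The Poincaré polynomial of a symmetric product*, Proc. Cambridge Philos. Soc. 58 (1962) 563–568

[Mu] T Müller, *Enumerating representations in finite wreath products*, Adv. Math. 153 (2000) 118–154

[O] T Ohmoto, *Generating functions of orbifold Chern classes I: symmetric products*, arXiv:math/0604583

[R] D C Ravenel, *Morava K-theories and finite groups*, Contemp. Math. 12, Amer. Math. Soc. (1982) 289–292

[T1] H Tamanoi, *Generalized orbifold Euler characteristic of symmetric products and equivariant Morava K-theory*, Algebr. Geom. Topol. 1 (2001) 115–141

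[T2] H Tamanoi, *Generalized orbifold Euler characteristics of symmetric orbifolds and covering spaces*, Algebr. Geom. Topol. 3 (2003) 791–856

[tD] T tom Dieck, *Transformation groups and representation theory*, Lecture Notes in Math. 766, Springer (1979)

[W] W Wang, *Equivariant K-theory, wreath products, and Heisenberg algebra*, Duke Math. J. 103 (2000) 1–23

[Wh] T White, *Counting free abelian actions*, arXiv:1304.2830
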